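\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cL}{\mathcal L}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}

\title[A short proof of the hydrostatic limit]{A short proof of the hydrostatic limit from the Navier--Stokes equations to the primitive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The primitive equations describe a viscous fluid in a layer whose aspect ratio $\varepsilon$ is small. Li and Titi proved that they approximate the scaled Navier--Stokes equations with an error $O(\varepsilon)$, uniformly in time. The error is measured in the energy norm for $H^1$ data and arbitrary Leray--Hopf solutions, and with one more derivative for $H^2$ data. We give a short, elementary proof of both theorems, including the required global bounds for the primitive equations. It rests on the two-dimensional Ladyzhenskaya inequality and one Gronwall lemma. No separate higher regularity theory is needed: a single stability estimate gives the regularity of the limit when $\varepsilon=0$, and the convergence of strong solutions when $\varepsilon>0$.
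\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

An ocean is a few kilometers deep and thousands of kilometers wide. Models of its circulation exploit this by discarding inertia and viscosity from the vertical momentum balance, which turns the Navier--Stokes equations into the primitive equations. Az\'erad--Guill\'en \cite{AG} justified this step in the sense of weak convergence. Li--Titi \cite{LT} then showed that the convergence is strong, uniform in time, and of first order in the aspect ratio. Our purpose is to prove their two theorems by a simpler argument.

Let $M=(0,L_1)\times(0,L_2)$ and $\Omega=M\times(-1,1)$. Take the Navier--Stokes equations in $M\times(-\varepsilon,\varepsilon)$, with horizontal viscosity $1$ and vertical viscosity $\varepsilon^2$. Stretching the layer to $\Omega$ and dividing the vertical velocity by $\varepsilon$ gives
\begin{equation}\label{SNS}
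\text{(SNS)}\quad\left\{
\begin{array}{l}
\cL v_\varepsilon+u_\varepsilon\cdot\nabla v_\varepsilon+\nabla_Hp_\varepsilon=0,\\
\varepsilon^2(\cL w_\varepsilon+u_\varepsilon\cdot\nabla w_\varepsilon)+\partial_zp_\varepsilon=0,\\
\nabla_H\cdot v_\varepsilon+\partial_zw_\varepsilon=0,
\end{array}\right.
\qquad \cL:=\partial_t-\Delta .
\end{equation}
Here $u_\varepsilon=(v_\varepsilon,w_\varepsilon)\in\mathbb R^2\times\mathbb R$ and $\nabla_H=(\partial_x,\partial_y)$. As in \cite{LT}, all functions are periodic in $x,y,z$, horizontal velocities are even in $z$, and vertical velocities are odd in $z$. The initial value $u_0=(v_0,w_0)$ satisfies
\begin{equation}\label{data}
\nabla_H\cdot\int_{-1}^1v_0\,dz=0,\qquad \int_\Omega v_0=0,\qquad w_0=-\int_0^z\nabla_H\cdot v_0\,dz'.
\end{equation}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $\ip fg=\int_\Omega f\cdot g$. Boldface means that the vertical component of a field has been multiplied by $\varepsilon$. For instance, $\bu_\varepsilon=(v_\varepsilon,\varepsilon w_\varepsilon)$.

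\begin{definition}\label{def}
A Leray--Hopf weak solution of (SNS) is a divergence-free field $u_\varepsilon\in C_w([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$, with the above symmetries and with $u_\varepsilon(0)=u_0$, such that
\begin{gather}
\frac12\|\bu_\varepsilon\|_2^2\Big|_0^t+\int_0^t\|\nabla\bu_\varepsilon\|_2^2\,ds\le0,\label{energy}\\
\ip{\bu_\varepsilon}{\bphi}\Big|_0^t=\int_0^t\big(\ip{\bu_\varepsilon}{\partial_t\bphi}-\ip{\nabla\bu_\varepsilon}{\nabla\bphi}-\ip{u_\varepsilon\cdot\nabla\bu_\varepsilon}{\bphi}\big)\,ds\label{weak}
\end{gather}
for all $t\ge0$ and all smooth divergence-free fields $\varphi$.
\end{definition}

In \cite{LT}, \eqref{energy} is required for almost every $t$, and the test fields have compact support in time. This defines the same solutions. Indeed, \eqref{energy} extends to every $t$ by weak lower semicontinuity, and the test fields $\chi(t)\varphi$ identify the integrand in \eqref{weak} as the distributional derivative of the continuous function $\ip{\bu_\varepsilon}{\bphi}$.

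The primitive equations for $u=(v,w)$ are the case $\varepsilon=0$ of (SNS):
\begin{equation}\label{PE}
\text{(PEs)}\qquad \cL v+u\cdot\nabla v+\nabla_Hp=0,\qquad\partial_zp=0,\qquad\nabla\cdot u=0.
\end{equation}
For $\varepsilon\ge0$, a solution $u$ of (SNS) is called \emph{strong} on $[0,T]$ if $\bu\in L^2(0,T;H^2)\cap H^1(0,T;L^2)$ and the equations hold almost everywhere, with a pressure in $L^2(0,T;H^1)$.

The analysis of (PEs) began with Lions--Temam--Wang \cite{LTW}. By Cao--Titi \cite{CT}, each $v_0\in H^1$ as above generates a unique global strong solution. If $\varepsilon>0$ and $u_0\in H^1$, the classical local theory (see Constantin--Foias \cite{CF}) gives a unique strong solution of (SNS) on a maximal interval $[0,T_\varepsilon^*)$, and $T_\varepsilon^*=\infty$ if $\|u_\varepsilon\|_{H^1}$ is bounded on that interval. These facts provide the solutions named in the theorems below. We quote no estimate for them, and no further regularity.

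After \cite{LT}, Furukawa--Giga--Hieber--Hussein--Kashiwabara--Wrona \cite{F1} gave a second proof of convergence for strong solutions. It is based on maximal $L^p$-$L^q$ regularity and allows a larger class of data than $H^2$, but it does not treat Leray--Hopf solutions. For other boundary conditions, viscosities and function spaces, see Furukawa--Giga--Kashiwabara \cite{FGK}, Li--Titi--Yuan \cite{LTY}, Furukawa et al.\ \cite{F2} and Lemari\'e \cite{Lem}.

We now state the two theorems of Li--Titi. In both, $u=(v,w)$ is the global strong solution of (PEs) with initial value $u_0$, and
$$
U=(V,W)=u_\varepsilon-u,\qquad \bU=(V,\varepsilon W).
$$

\begin{theorem}\label{thm1}
Let $v_0\in H^1(\Omega)$ satisfy \eqref{data}. For every $\varepsilon>0$ and every Leray--Hopf weak solution $u_\varepsilon$ of (SNS),
$$
\sup_{t\ge0}\|(V,\varepsilon W)\|_2^2+\int_0^\infty\|\nabla(V,\varepsilon W)\|_2^2\,dt\le K\varepsilon^2\big(1+\|v_0\|_2^2+\varepsilon^2\|w_0\|_2^2\big),
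$$
where $K$ depends only on $\|v_0\|_{H^1}$, $L_1$ and $L_2$. In particular, at the rate $O(\varepsilon)$,
\begin{gather*}
(v_\varepsilon,\varepsilon w_\varepsilon)\to(v,0)\quad\text{in }L^\infty(0,\infty;L^2),\\
(\nabla v_\varepsilon,\varepsilon\nabla w_\varepsilon,w_\varepsilon)\to(\nabla v,0,w)\quad\text{in }L^2(0,\infty;L^2).
\end{gather*}
\end{theorem}

If $v_0\in H^2$, then $u_0\in H^1$, and one derivative is gained.

\begin{theorem}\label{thm2}
Let $v_0\in H^2(\Omega)$ satisfy \eqref{data}. There are $\varepsilon_0,K'>0$, depending only on $\|v_0\|_{H^2}$, $L_1$ and $L_2$, such that for $0<\varepsilon<\varepsilon_0$ the strong solution $u_\varepsilon$ of (SNS) is global and
$$
\sup_{t\ge0}\|(V,\varepsilon W)\|_{H^1}^2+\int_0^\infty\|\nabla(V,\varepsilon W)\|_{H^1}^2\,dt\le K'\varepsilon^2.
$$
In particular, at the rate $O(\varepsilon)$,
\begin{gather*}
(v_\varepsilon,\varepsilon w_\varepsilon)\to(v,0)\quad\text{in }L^\infty(0,\infty;H^1),\qquad w_\varepsilon\to w\quad\text{in }L^\infty(0,\infty;L^2),\\
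(\nabla v_\varepsilon,\varepsilon\nabla w_\varepsilon,w_\varepsilon)\to(\nabla v,0,w)\quad\text{in }L^2(0,\infty;H^1).
\end{gather*}
\end{theorem}

\begin{remark}
(i) In \cite{LT}, the last factor in the estimate of Theorem \ref{thm1} is squared, so the version above is slightly stronger.

(ii) In the setting of Theorem \ref{thm2}, the energy norm of $(V,\varepsilon W)$ is in fact $O(\varepsilon^2)$; see Remark \ref{second}.
\end{remark}

The proof is simpler than those of \cite{LT,F1} in three respects.

First, Theorem \ref{thm2} requires $w\in L^2_tH^2\cap H^1_tL^2$, and both earlier proofs devote a separate argument to this. In \cite{LT} it is a second order energy estimate, justified by quoted higher regularity results. In \cite{F1} an evolution equation is derived for $w$ and solved by a Neumann series. Here that step disappears. The estimate comparing (SNS) with (PEs) remains valid at $\varepsilon=0$, where it compares $u$ with its own horizontal translates, and this is the regularity required.

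Second, Theorem \ref{thm1} is proved in \cite{LT} by the method of Serrin \cite{Ser}, with $u$ itself as a test field, although $\partial_tw$ lies only in $L^2_tH^{-1}$. We compare $u_\varepsilon$ with an arbitrary smooth field and estimate the vertical terms at once. The resulting inequality no longer contains $\partial_tw$, and it extends to $u$ by continuity. There are three terms to estimate in all.

Third, one mixed norm, that of $L^4(M;L^2(-1,1))$, controls the products throughout. Its fourth power is integrable over $(0,\infty)$ for every function of mean zero in the energy class. Uniformity in time therefore needs neither the decay estimate of \cite{LT} nor the induction over time intervals of \cite{F1}. The only linear theory we use is the expansion of the square $\|\partial_tf-\Delta f\|_2^2$.

Several ingredients are borrowed. Lemma \ref{prod} is a form of the anisotropic inequalities of Cao--Titi \cite{CT03} and Hieber--Kashiwabara \cite{HK}. The order of the estimates in Section \ref{sec3} is that of \cite{LT}, and goes back to \cite{CT} and Cao--Li--Titi \cite{CLT}. The control of $\partial_zv$ by the dissipation in the $L^4$ estimate appears in \cite{HK} and in Kashiwabara \cite{Kas}. Relative energy inequalities with arbitrary test fields are familiar from Lions \cite{Lio} and Feireisl--Jin--Novotn\'y \cite{FJN}, and Gao--Ne\v casov\'a--Tang \cite{GNT} applied one to the compressible hydrostatic limit. The use of $\partial_zW=-\nabla_H\cdot V$ to retain a factor $\varepsilon$ comes from \cite{LT}, and treating the difference system as a forced heat equation comes from \cite{F1}.

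Section \ref{sec2} contains two elementary lemmas, and Section \ref{sec3} the bound for (PEs). Theorems \ref{thm1} and \ref{thm2} are proved, independently of each other, in Sections \ref{sec4} and \ref{sec5}. Constants $C$ depend only on $L_1$ and $L_2$. Constants $K$ may also depend on an upper bound for $\|v_0\|_{H^1}$.

\section{Preliminaries}\label{sec2}

Call a field $u=(v,w)\in L^2(\Omega)$ \emph{admissible} if it is divergence-free and has mean zero, with $v$ even and $w$ odd in $z$. The equations conserve the mean (take $\varphi$ constant in \eqref{weak}), so all our solutions and their differences are admissible at each time. For an admissible field with $v\in H^1$,
\begin{equation}\label{w}
w=-\int_0^z\nabla_H\cdot v\,dz',\qquad \|\nabla^kw\|_2\le C\|\nabla^k\nabla_Hv\|_2\quad(k=0,1,2).
\end{equation}
The inequality is Poincar\'e's inequality in $z$, which applies because $w$ is odd. For a scalar, vector or matrix valued function $f$, set
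$$
\rho_f(x,y)=\Big(\int_{-1}^1|f|^2\,dz\Big)^{1/2},\qquad [f]=\|\rho_f\|_{L^4(M)}.
$$

\begin{lemma}\label{prod}
If $f\in H^1(\Omega)$ has mean zero, then
\begin{equation}\label{lad}
[f]^2\le C\|f\|_2\|\nabla f\|_2.
\end{equation}
If $u=(v,w)$ is admissible and $v\in H^1$, then for all $f$ and $g$,
\begin{equation}\label{products}
\big\||u||f|\big\|_2\le C[\nabla v][f],\qquad\int_\Omega|u||f||g|\le C\|\nabla v\|_2[f][g].
\end{equation}
\end{lemma}

\begin{proof}
Apply Ladyzhenskaya's inequality $\|\rho\|_{L^4(M)}^2\le C\|\rho\|_{L^2(M)}\|\rho\|_{H^1(M)}$ to $\rho_f$. Since $|\nabla_H\rho_f|\le\rho_{\nabla f}$, Poincar\'e's inequality gives \eqref{lad}.

By \eqref{w} and the embedding $H^1(-1,1)\subset L^\infty(-1,1)$,
$$
u^*:=\sup_z|u|\le C(\rho_v+\rho_{\nabla v}).
$$
Hence $\|u^*\|_{L^2(M)}\le C\|\nabla v\|_2$. Also $\|u^*\|_{L^4(M)}\le C[\nabla v]$, because $[v]\le C\|\nabla v\|_2\le C[\nabla v]$. The left sides in \eqref{products} are at most $\|u^*\rho_f\|_{L^2(M)}$ and $\int_Mu^*\rho_f\rho_g$, so H\"older's inequality on $M$ finishes the proof.
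\end{proof}

For functions of space and time with spatial mean zero we use two norms,
$$
\|f\|_{E_T}^2=\sup_{0\le t\le T}\|f\|_2^2+\int_0^T\|\nabla f\|_2^2\,dt,\qquad
\|f\|_{X_T}^2=\|\nabla f(0)\|_2^2+\int_0^T\|\cL f\|_2^2\,dt.
$$
Both increase with $T$, and $T=\infty$ denotes the limit. Let $X_T$ be the space of functions of mean zero in $L^2(0,T;H^2)\cap H^1(0,T;L^2)\subset C([0,T];H^1)$. Expanding the square gives
\begin{equation}\label{heat}
\|f\|_{X_t}^2=\|\nabla f(t)\|_2^2+\int_0^t\big(\|\partial_tf\|_2^2+\|\nabla^2f\|_2^2\big)\,ds.
\end{equation}
Thus $X_T$ is a Hilbert space, and \eqref{lad} and \eqref{heat} imply
\begin{equation}\label{emb}
\int_0^T[f]^4\,dt\le C\|f\|_{E_T}^4,\qquad \int_0^T[\nabla f]^4\,dt\le C\|\nabla f\|_{E_T}^4\le C\|f\|_{X_T}^4,
\end{equation}
with constants independent of $T$.

If $u$ is admissible at each time and $v\in X_T$, there are smooth admissible fields $u_n$ with $v_n\to v$ in $X_T$. To obtain them, truncate the Fourier series. This leaves an $H^1$ function of time with values in a finite-dimensional space of admissible fields, which can be approximated by polynomials in $t$.

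\begin{lemma}\label{gron}
Let $a,b\ge0$, $a\in L^4(0,T)$, $b\in L^2(0,T)$, and $A=\int_0^Ta^4\,dt$.

(i) Let $f$ have mean zero and $\|f\|_{E_T}<\infty$. If, for a constant $m\geq0$,
$$
\|f(t)\|_2^2+\int_0^t\|\nabla f\|_2^2\,ds\le m+\int_0^ta^2[f]^2\,ds\qquad(0\le t\le T),
$$
then $\|f\|_{E_T}^2\le Ce^{CA}m$.

(ii) If $f\in X_T$ and $\|\cL f\|_2\le a[\nabla f]+b$ for almost every $t$, then
$$
\|f\|_{X_T}^2\le Ce^{CA}\Big(\|\nabla f(0)\|_2^2+\int_0^Tb^2\,dt\Big).
$$
\end{lemma}

\begin{proof}
By \eqref{lad}, $a^2[f]^2\le\frac12\|\nabla f\|_2^2+Ca^4\|f\|_2^2$, so (i) follows from Gronwall's inequality. For (ii), put $m=\|\nabla f(0)\|_2^2+2\int_0^Tb^2\,dt$. Then
$$
\|f\|_{X_t}^2\le m+2\int_0^ta^2[\nabla f]^2\,ds\le m+CA^{1/2}\|\nabla f\|_{E_T}^2.
$$
By \eqref{heat}, the first inequality allows us to apply (i) to $\nabla f$. The second then gives the claim.
\end{proof}

\section{A priori estimate for the primitive equations}\label{sec3}

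Both theorems use the following bound.

\begin{proposition}[Global $H^1$ bound]\label{pe}
The strong solution of (PEs) satisfies $\|v\|_{X_T}\le K$ for every $T$. Consequently,
\begin{equation}\label{pebound}
\|u\|_{E_\infty}^2+\int_0^\infty\big(\|\cL v\|_2^2+[\nabla v]^4\big)\,dt\le K.
\end{equation}
\end{proposition}

\begin{proof}
We test \eqref{PE} with $v$, $\nabla_Hp$, $|v|^2v$, $-\partial_z^2v$ and $\cL v$. These all lie in $L^2(\Omega\times(0,T))$, as $H^1\subset L^6$, and the integrations by parts extend from smooth admissible fields by density. Since $p$ is independent of $z$ and $\int_{-1}^1v\,dz$ is divergence-free on $M$, the field $\nabla_Hp$ is orthogonal to $v$, $\partial_z^2v$ and $\cL v$.

Testing with $v$ gives $\|v\|_{E_T}\le C\|v_0\|_2$, so $\int_0^T[v]^4\,dt\le K$ by \eqref{emb}. Put $D=\big\||v||\nabla v|\big\|_2$. Testing with $\nabla_Hp$ and integrating by parts in $z$ gives
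$$
\|\nabla_Hp\|_2^2=-\ip{v\cdot\nabla_Hv+(\nabla_H\cdot v)v}{\nabla_Hp},\qquad\text{whence}\quad\|\nabla_Hp\|_2\le CD.
$$

Let $q$ be $|v|^2$ minus its mean over $\Omega$. Then $\|q\|_2\le\|v\|_4^2$ and $\|\nabla q\|_2\le2D$, so $[q]\le C\|v\|_4D^{1/2}$. Test with $|v|^2v$. As $\ip{\nabla_Hp}{v}=0$, we may replace $|v|^2$ by $q$ in the pressure term:
$$
\frac14\frac d{dt}\|v\|_4^4+D^2\le-\ip{\nabla_Hp}{qv}\le\int_M|\nabla_Hp|\,\rho_q\rho_v\le CD^{3/2}\|v\|_4[v].
$$
By Young's inequality, $\frac d{dt}\|v\|_4^4+D^2\le C[v]^4\|v\|_4^4$. Gronwall's inequality now gives $\int_0^TD^2\,dt\le K$.

Next, test with $-\partial_z^2v$, and move the horizontal derivative off $v$ by parts:
\begin{align*}
\frac12\frac d{dt}\|\partial_zv\|_2^2+\|\nabla\partial_zv\|_2^2
&=\ip{(\nabla_H\cdot v)\partial_zv-\partial_zv\cdot\nabla_Hv}{\partial_zv}\\
&\le C\int_\Omega|v||\partial_zv||\nabla_H\partial_zv|\le CD\|\nabla\partial_zv\|_2.
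\end{align*}
Hence $\|\partial_zv\|_{E_T}\le K$, and so $\int_0^T[\partial_zv]^4\,dt\le K$.

Finally, testing with $\cL v$ and using \eqref{products},
$$
\|\cL v\|_2\le\|w\partial_zv\|_2+\|v\cdot\nabla_Hv\|_2\le C[\partial_zv][\nabla v]+D.
$$
Lemma \ref{gron}(ii) gives $\|v\|_{X_T}\le K$, and \eqref{pebound} follows from \eqref{w} and \eqref{emb}.
\end{proof}

\section{Strong convergence I: initial data in $H^1$}\label{sec4}

In the next proposition, the comparison field $u$ need not solve any equation.

\begin{proposition}[Relative energy inequality]\label{rel}
Let $u_\varepsilon$ be a Leray--Hopf weak solution of (SNS). Let $u=(v,w)$ be admissible at each time, with $v\in X_T$, and put $U=u_\varepsilon-u$. Then, for $0\le t\le T$,
\begin{equation}\label{relineq}
\begin{split}
\frac12\|\bU\|_2^2\Big|_0^t+\int_0^t\|\nabla\bU\|_2^2\,ds\le{}&-\int_0^t\ip{\cL v+u_\varepsilon\cdot\nabla v}{V}\,ds\\
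&+C\varepsilon\int_0^t\big(\|\cL v\|_2+[\nabla v][\bu_\varepsilon]\big)\|\nabla\bU\|_2\,ds.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $u$ is smooth. Add $\frac12\|\bu\|_2^2\big|_0^t=\int_0^t\ip{\partial_t\bu}{\bu}\,ds$ to \eqref{energy}, and subtract \eqref{weak} with $\varphi=u$. Since
$$
\ip{\nabla\bu_\varepsilon}{\nabla\bU}=\|\nabla\bU\|_2^2-\ip{\Delta\bu}{\bU},\qquad
\ip{u_\varepsilon\cdot\nabla\bu_\varepsilon}{\bu}=-\ip{u_\varepsilon\cdot\nabla\bu}{\bU},
$$
the result is
$$
\frac12\|\bU\|_2^2\Big|_0^t+\int_0^t\|\nabla\bU\|_2^2\,ds\le-\int_0^t\ip{\cL\bu+u_\varepsilon\cdot\nabla\bu}{\bU}\,ds.
$$
The horizontal components give the first term on the right of \eqref{relineq}. The vertical component gives two terms. As $\cL u$ is admissible, \eqref{w} yields
$$
\varepsilon^2|\ip{\cL w}{W}|=\varepsilon\,\Big|\Big\langle\int_0^z\cL v\,dz',\ \varepsilon\nabla_HW\Big\rangle\Big|\le C\varepsilon\|\cL v\|_2\|\nabla\bU\|_2.
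$$
Integrating by parts, and using $\partial_zW=-\nabla_H\cdot V$ and \eqref{products}, we get
$$
\varepsilon^2|\ip{u_\varepsilon\cdot\nabla w}{W}|=\varepsilon\,\big|\ip{w}{v_\varepsilon\cdot\varepsilon\nabla_HW-\varepsilon w_\varepsilon\nabla_H\cdot V}\big|\le C\varepsilon[\nabla v][\bu_\varepsilon]\|\nabla\bU\|_2.
$$
This proves \eqref{relineq} for smooth $u$.

In general, take smooth admissible $u_n$ with $v_n\to v$ in $X_T$. By \eqref{w} and \eqref{emb}, $\|u_n-u\|_{E_T}\to0$, and $[v_n-v]+[\nabla(v_n-v)]\to0$ in $L^4(0,T)$. Also $\cL v_n\to\cL v$ in $L^2(0,T;L^2)$. Since $\|\nabla v_\varepsilon\|_2\in L^2(0,T)$ and $[\bu_\varepsilon]\in L^4(0,T)$, every term of \eqref{relineq} passes to the limit. For the trilinear term, this uses the second inequality in \eqref{products}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Apply Proposition \ref{rel} to the solution $u$ of (PEs). Then $U(0)=0$ and $\cL v+u_\varepsilon\cdot\nabla v=U\cdot\nabla v-\nabla_Hp$. Since $\ip{\nabla_Hp}{V}=\ip{\nabla p}{U}=0$, \eqref{products} gives
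$$
|\ip{\cL v+u_\varepsilon\cdot\nabla v}{V}|=|\ip{U\cdot\nabla v}{V}|\le C[\nabla v][\bU]\|\nabla\bU\|_2.
$$
By Young's inequality, \eqref{relineq} therefore implies
$$
\|\bU(t)\|_2^2+\int_0^t\|\nabla\bU\|_2^2\,ds\le m+C\int_0^t[\nabla v]^2[\bU]^2\,ds,
$$
where, by \eqref{pebound}, \eqref{emb} and \eqref{energy},
$$
m:=C\varepsilon^2\int_0^\infty\big(\|\cL v\|_2^2+[\nabla v]^2[\bu_\varepsilon]^2\big)\,dt\le K\varepsilon^2\big(1+\|\bu_\varepsilon\|_{E_\infty}^2\big)\le K\varepsilon^2\big(1+\|\bu_0\|_2^2\big).
$$
Lemma \ref{gron}(i) and \eqref{pebound} give $\|\bU\|_{E_\infty}^2\le Km$, which is the stated estimate. The convergences follow from it, because $\|W\|_2\le C\|\nabla V\|_2$, $\varepsilon w_\varepsilon=\varepsilon W+\varepsilon w$ and $\|w\|_{E_\infty}\le K$.
\end{proof}

\section{Strong convergence II: initial data in $H^2$}\label{sec5}

The following estimate will be used twice, first with $\varepsilon=0$ and then with $\varepsilon>0$.

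\begin{proposition}[Stability of strong solutions]\label{stab}
Let $\varepsilon\ge0$. Let $u=(v,w)$ and $\tilde u=(\tilde v,\tilde w)$ be admissible strong solutions on $[0,T]$ of (PEs) and (SNS), respectively, with possibly different initial values. Assume that $\varepsilon w\in X_T$. Then $U=\tilde u-u$ satisfies
$$
\|\bU\|_{X_T}\le C\exp\big(C\|v\|_{X_T}^4+C\|\tilde v\|_{X_T}^4\big)\big(\|\nabla\bU(0)\|_2+\|\varepsilon w\|_{X_T}\big).
$$
\end{proposition}

\begin{proof}
Let $P$ be the difference of the pressures, and put $R=(\cL+\tilde u\cdot\nabla)(\varepsilon w)$. Subtracting the two systems gives
\begin{equation}\label{diff}
\begin{aligned}
\cL V+\tilde u\cdot\nabla V+U\cdot\nabla v+\nabla_HP&=0,\\
\varepsilon^2(\cL W+\tilde u\cdot\nabla W)+\varepsilon R+\partial_zP&=0.
\end{aligned}
\end{equation}
If $\varepsilon>0$, test this system with the divergence-free field $\cL U\in L^2$. If $\varepsilon=0$, test the first equation with $\cL V$, which is orthogonal to $\nabla_HP$ as in Section \ref{sec3}. In both cases the pressure drops out, and the Cauchy--Schwarz inequality and \eqref{products} give
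$$
\|\cL\bU\|_2\le\|\tilde u\cdot\nabla\bU\|_2+\|U\cdot\nabla v\|_2+\|R\|_2\le C\big([\nabla\tilde v]+[\nabla v]\big)[\nabla\bU]+\|R\|_2.
$$
Likewise $\|R\|_2\le\|\cL(\varepsilon w)\|_2+C[\nabla\tilde v][\nabla(\varepsilon w)]$, so by \eqref{emb},
\begin{equation}\label{R}
\int_0^T\|R\|_2^2\,dt\le C\big(1+\|\tilde v\|_{X_T}^2\big)\|\varepsilon w\|_{X_T}^2.
\end{equation}
The claim follows from Lemma \ref{gron}(ii) and \eqref{emb}.
\end{proof}

\begin{corollary}\label{wreg}
If $v_0\in H^2(\Omega)$, the solution of (PEs) satisfies $w\in X_T$ and $\|w\|_{X_T}\le K\|v_0\|_{H^2}$ for every $T$.
\end{corollary}

\begin{proof}
For a horizontal vector $h$, the translate $u(\cdot+h)$ is another admissible strong solution of (PEs), with the same norms. Proposition \ref{stab} with $\varepsilon=0$ and Proposition \ref{pe} give
$$
\|v(\cdot+h)-v\|_{X_T}\le K\|\nabla v_0(\cdot+h)-\nabla v_0\|_2\le K|h|\,\|v_0\|_{H^2}.
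$$
So the horizontal difference quotients of $v$ are bounded in the Hilbert space $X_T$. By weak compactness, $\nabla_Hv\in X_T$ and $\|\nabla_Hv\|_{X_T}\le K\|v_0\|_{H^2}$. Finally, $\|w\|_{X_T}\le C\|\nabla_Hv\|_{X_T}$ by \eqref{w} and \eqref{heat}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Let $U=u_\varepsilon-u$. By Corollary \ref{wreg}, the function
$$
N(T)=\|\bU\|_{X_T}=\Big(\int_0^T\|\cL\bU\|_2^2\,dt\Big)^{1/2}
$$
is finite and continuous on $[0,T_\varepsilon^*)$, and $N(0)=0$. If $N(T)\le1$, then $\|v_\varepsilon\|_{X_T}\le\|v\|_{X_T}+1\le K$. Proposition \ref{stab} and Corollary \ref{wreg} therefore show that
$$
N(T)\le1\quad\Longrightarrow\quad N(T)\le K_*\varepsilon,
$$
where $K_*>0$ depends only on $\|v_0\|_{H^2}$, $L_1$ and $L_2$.

Let $\varepsilon<\varepsilon_0:=1/K_*$. Then $N$ never takes the value $1$, so $N\le K_*\varepsilon$ on all of $[0,T_\varepsilon^*)$. By \eqref{heat}, $u_\varepsilon=u+U$ is bounded in $H^1$ on this interval, and hence $T_\varepsilon^*=\infty$. Thus $\|\bU\|_{X_\infty}\le K_*\varepsilon$, and \eqref{heat} and Poincar\'e's inequality give the stated estimate. The convergences follow from it, from Corollary \ref{wreg}, and from $\|W\|_{H^k}\le C\|\nabla V\|_{H^k}$ for $k=0,1$.
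\end{proof}

\begin{remark}\label{second}
In the setting of Theorem \ref{thm2}, test \eqref{diff} with $U$ instead of $\cL U$. By \eqref{products} and $\|W\|_2\le C\|\nabla V\|_2$,
$$
\frac12\frac d{dt}\|\bU\|_2^2+\|\nabla\bU\|_2^2=-\ip{U\cdot\nabla v}{V}-\varepsilon\ip RW\le C\big([\nabla v][V]+\varepsilon\|R\|_2\big)\|\nabla V\|_2.
$$
Since $\int_0^\infty\|R\|_2^2\,dt=O(\varepsilon^2)$ by \eqref{R}, Young's inequality and Lemma \ref{gron}(i) give $\|\bU\|_{E_\infty}=O(\varepsilon^2)$.
\end{remark}

\end{document}
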